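# A Short Proof of the Approximation Bounds for Almost-Bayesian Quadratic Persuasion

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this article, we revisit the persuasion game of Massicot & Langbort, in which a sender (Alice) with a quadratic loss knows only that the estimate of the receiver (Bob) lies in an ellipsoid around the Bayesian one. Their main result frames Alice's cost between explicit bounds and shows that projective policies are optimal up to a factor of two. We prove it in full, with the same constants and including its refinement for projective policies. One explicit error of Bob replaces the S-procedure and the analysis of the dual program, and one algebraic identity replaces the optimization of the ratio of the bounds. We also show that the factor two is sharp, improve the projective ratio from about 1.72 to about 1.61 for Gaussian priors, and give a short proof that Alice's pessimistic policy uses no more channels as Bob becomes less Bayesian.

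**Index Terms.** Bayesian persuasion, game theory, uncertain systems.

## I. Introduction

In the Bayesian persuasion model of Kamenica & Gentzkow [2], Alice commits to a signaling policy and Bob responds to his posterior belief. When Alice's loss is quadratic and Bob's action is affine in his estimate, Tamura [3] showed that a policy matters only through the covariance of that estimate. This reduction depends on Bob updating and responding correctly. Other works let him follow a different updating rule [4] or respond only approximately [5], [6].

Massicot & Langbort [1] treat the quadratic game with a bounded, adversarial error in Bob's estimate. The covariance no longer determines Alice's cost, and linear policies need not be optimal. Their main result, Theorem 4 of [1] with its refinement Theorem 5, states that the covariance still determines the cost up to a constant factor.

The proof in [1], which is the only one we know of, rests on four technical lemmas (Lemmas 9–12). We replace them as follows.

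- To bound the effect of Bob's worst error, [1] dualizes with the S-lemma and a Schur complement, then minimizes a ratio over all instances of the dual program. We evaluate the original objective at one point.
- To compare two moments of a random vector, [1] minimizes a concave function over matrices of unit trace, then distinguishes cases. We sum a scalar inequality over coordinates.
- To compare the upper and lower bounds, [1] normalizes the loss under a non-degeneracy assumption, solves two optimization problems by differentiation, and removes the assumption by continuity. We use Jensen's inequality and one identity, with no degenerate cases.

The tools themselves are not new. Moving along an extreme eigenvector until one reaches the sphere is a standard device for trust-region problems, used by Moré & Sorensen [7] and, in the form closest to ours, by Ho-Nguyen & Kılınç-Karzan [8]. Summing over coordinates is the usual way to extend Khintchine-type inequalities to vectors. The covariance computation comes from [3]. The splitting of the cost into a Bayesian term and a penalty, and the use of Jensen's inequality and symmetry in the moment comparison, come from [1]. Every step is proved here, and no result of these papers is assumed.

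Section II shows where the factor two comes from in a scalar example. Section III presents the model, and Section IV states the main result. Section V treats the monotonicity of rank, and Section VI examines the constants. The proof of the main result is in Appendix A and uses only the definitions and observations of Sections III and IV.

## II. A tractable example

Let the state $x$ be scalar, and let Alice's loss be $(\tilde x-kx)^2$. Bob's estimate $\tilde x$ lies within $\epsilon$ of $\hat x=\mathbb E[x\mid y]$, where $y$ is Alice's message. Call $z=\hat x-kx$ the residual that a Bayesian Bob would leave. The worst error has size $\epsilon$ and the sign of $\mathbb E[z\mid y]$, so Alice's cost is

$$
\mathbb E[z^2]+\epsilon^2+2\epsilon\,\mathbb E\big[\,|\mathbb E[z\mid y]|\,\big]. \tag{1}
$$

The last term is non-negative. It is also at most the sum of the first two, because $2\epsilon|z|\le z^2+\epsilon^2$. This gives the factor two.

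A general non-negative quadratic loss is a squared norm plus a constant, so the same expansion applies. The new difficulty is that the quadratic and linear terms in Bob's error are maximized in different directions. Lemma 2 finds a compromise between them.

## III. General problem of interest

### A. Policies

The state $x\in\mathbb R^n$ is centered, has covariance $I_n$, and is isotropic, meaning that its law is invariant under all orthogonal matrices. A policy is a conditional law for a message $y$ given $x$. We write

$$
\hat x=\mathbb E[x\mid y],\qquad \Sigma=\mathbb E[\hat x\hat x^\top].
$$

Conditioning on $y$ gives $\mathbb E[x\hat x^\top]=\Sigma$. Hence $x-\hat x$ has covariance $I_n-\Sigma$, and $\Sigma$ belongs to

$$
\mathcal S=\{X:\ 0\preceq X\preceq I_n\}.
$$

A policy is *projective* if $y=Px$ for an orthogonal projection matrix $P$. The reflection $2P-I_n$ preserves the law of $x$, fixes $Px$, and reverses $x-Px$. Thus $\mathbb E[x-Px\mid Px]=0$, and a projective policy satisfies

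$$
\hat x=Px,\qquad \Sigma=P. \tag{2}
$$

### B. Alice's cost under an ellipsoidal hypothesis

Bob's action is affine in his estimate $\tilde x$, and Alice's loss is a non-negative quadratic function of the state and the action. It is therefore a non-negative quadratic function of $(x,\tilde x)$. Non-negativity forces its Hessian to be positive semi-definite and its linear part to vanish on the kernel of the Hessian. We may thus complete the square and write the loss as

$$
\ell(x,\tilde x)=\left(\begin{bmatrix}x\\ \tilde x\end{bmatrix}-l\right)^{\!\top}Q\left(\begin{bmatrix}x\\ \tilde x\end{bmatrix}-l\right)+r,\qquad Q\succeq0,\quad r\ge0 .
$$

The blocks of $Q$ and $l$ are denoted by $Q_{ij}$ and $l_i$.

Under the ellipsoidal hypothesis with matrix parameter $C$, Bob's estimate is $\hat x+Cu$ for some $\|u\|\le1$. Alice expects the worst $u$ after each message, so her cost is

$$
J=\mathbb E\Big[\max_{\|u\|\le1}\ \mathbb E\big[\ell(x,\hat x+Cu)\mid y\big]\Big].
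$$

This is the quantity written $\mathbb E_{\bar\tau}[\hat v'(\bar\mu)]$ in [1].

## IV. Approximating Alice's program

### A. The framing programs

We keep the constants of [1]:

$$
\begin{aligned}
D&=Q_{12}+Q_{21}+Q_{22}, & c&=r+l^\top Ql+\operatorname{Tr}Q_{11},\\
E&=4(Q_{12}+Q_{22})CC^\top(Q_{21}+Q_{22}), & f&=4\|C^\top(Q_{21}l_1+Q_{22}l_2)\|^2,
\end{aligned}
$$

and $\bar\lambda$ is the largest eigenvalue of $G=C^\top Q_{22}C$. We abbreviate

$$
b(\Sigma)=c+\operatorname{Tr}(D\Sigma),\qquad s(\Sigma)=\sqrt{f+\operatorname{Tr}(E\Sigma)},
$$

and omit the argument when the policy is clear. The Bayesian Program and the Pessimistic Program are

$$
\min_{\Sigma\in\mathcal S}\ b(\Sigma), \tag{BP}
$$

$$
\min_{\Sigma\in\mathcal S}\ b(\Sigma)+\bar\lambda+s(\Sigma). \tag{PP}
$$

### B. The bounds

The first theorem applies to all policies.

**Theorem 1** (Theorem 4 of [1]). *Every policy satisfies*

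$$
b+\bar\lambda\ \le\ J\ \le\ b+\bar\lambda+s\ \le\ 2(b+\bar\lambda).
$$

*Each of (BP) and (PP) has a solution that is an orthogonal projection matrix. For any such solution $P$, the policy $y=Px$ costs at most twice the infimum of $J$ over all policies.*

The second tightens the frame for projective policies.

**Theorem 2** (Theorem 5 of [1]). *Let $m=\mathbb E[|x_1|]$ and*

$$
\kappa=\frac m{\sqrt{1+m^2}},\qquad \bar\beta=\frac\kappa{1+\kappa^2},\qquad \bar\gamma=1+\frac1{1+\kappa^2}.
$$

*Every projective policy satisfies, for all $\beta\in[0,1]$,*

$$
b+(1-\beta^2)\bar\lambda+\beta\kappa s\ \le\ J\ \le\ b+\bar\lambda+s\ \le\ \bar\gamma\big(b+(1-\bar\beta^2)\bar\lambda+\bar\beta\kappa s\big).
$$

## V. Analysis of the Pessimistic Program

The rank of a projective policy counts the channels that Alice leaves open. The next result describes how this number changes when the ellipsoid is dilated. It is not needed for Theorems 1 and 2.

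**Theorem 3** (Proposition 1 and Theorem 6 of [1]). *Consider (PP) under the hypothesis of parameter $\epsilon C$, with $\epsilon\ge0$. Its solutions of minimal rank are orthogonal projection matrices, and their rank is non-increasing in $\epsilon$.*

The proof in [1] begins by restricting the program to the negative eigenspace of $D$. This restriction can discard every solution. Take

$$
\ell=(\tilde x_1-\tfrac32x_1)^2+\tilde x_2^2,\qquad C=\begin{bmatrix}2&0\\1&0\end{bmatrix},
$$

so that

$$
D=\begin{bmatrix}-2&0\\0&1\end{bmatrix},\qquad E=4\begin{bmatrix}1&-1\\-1&1\end{bmatrix},\qquad f=0.
$$

At $X=\operatorname{diag}(t,0)$ with $t\in[0,1]$, the quantity $\operatorname{Tr}(DX)+s(X)$ equals $2\sqrt t-2t\ge0$. At the projection onto the line spanned by $(1,1)$, it equals $-1/2$. The proof in Appendix B avoids the restriction by replacing the square root with its tangent line.

## VI. Illustrations

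### A. Tightness of the factor two

Return to Section II with $1/2<k<1$ and $\epsilon=1-k$. Then

$$
b=k^2+(1-2k)\Sigma,\qquad \bar\lambda=\epsilon^2,\qquad s=2\epsilon^2\sqrt\Sigma .
$$

By (1), revealing nothing costs $J_0=k^2+\epsilon^2$, and revealing everything costs $J_1=2\epsilon^2(1+m)$.

The unique solution of (BP) is $\Sigma=1$. If $x$ is uniform on $\{-1,1\}$, then $m=1$, and $J_1/J_0\to2$ as $k\downarrow1/2$.

The objective of (PP) is concave, with values $k^2+\epsilon^2$ at $0$ and $4\epsilon^2$ at $1$. Its unique solution is thus $\Sigma=0$ when $k<k^*=\sqrt3/(1+\sqrt3)$. Let $x=\pm q^{-1/2}$ with probability $q/2$ each, and $x=0$ otherwise. Then $m=\sqrt q$, and $J_0/J_1\to2$ as $k\uparrow k^*$ and $q\downarrow0$.

The guarantee of Theorem 1 is therefore sharp for both programs over the class of isotropic priors.

### B. Gaussian priors

In our proof, $\kappa$ enters only through a scalar inequality, so any improvement in dimension one carries over to all dimensions. For Gaussian priors, such an improvement appears as Lemma 6 of [1]. We reprove it in Appendix C and obtain the following.

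**Proposition 1.** *If $x\sim\mathcal N(0,I_n)$, Theorem 2 holds with $\kappa=\sqrt{2/\pi}$ and the corresponding $\bar\beta$ and $\bar\gamma$. In particular,*

$$
\bar\gamma=1+\frac\pi{\pi+2}\approx1.61 .
$$

The original value of $\kappa$ gives $\bar\gamma\approx1.72$.

## VII. Conclusion

The near-optimality of projective policies follows from expanding a squared norm, whose cross term is controlled by the two square terms. The finer lower bound requires only one well-chosen error of Bob and a scalar moment inequality. The factor two cannot be improved for the solutions of (BP) and (PP). Our examples do not settle whether the *best* projective policy has a better guarantee.

## Appendix A. The approximation bounds

### A. Technical lemmas

Define

$$
v=C^\top\big((Q_{21}+Q_{22})\hat x-Q_{21}l_1-Q_{22}l_2\big),\qquad
p(v)=\max_{\|u\|\le1}\ \big(u^\top Gu+2v^\top u\big).
$$

The first lemma isolates the penalty due to Bob's error. The second bounds that penalty, and the third relates the bound to $s$.

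**Lemma 1.** *For every policy, $b\ge0$ and*

$$
J=b+\mathbb E[p(v)],\qquad s^2=4\,\mathbb E[\|v\|^2]\le4\bar\lambda b .
$$

**Lemma 2.** *For every vector $v$ and every $\beta\in[0,1]$,*

$$
(1-\beta^2)\bar\lambda+2\beta\|v\|\ \le\ p(v)\ \le\ \bar\lambda+2\|v\| .
$$

**Lemma 3.** *If $v$ is affine in $x$, then $\kappa^2\,\mathbb E[\|v\|^2]\le\mathbb E[\|v\|]^2$.*

### B. Proofs of the technical lemmas

*Proof of Lemma 1.* Let

$$
z=Q^{1/2}\left(\begin{bmatrix}x\\ \hat x\end{bmatrix}-l\right),\qquad A=Q^{1/2}\begin{bmatrix}0\\ C\end{bmatrix}.
$$

Then

$$
\ell(x,\hat x+Cu)=r+\|z+Au\|^2,\qquad G=A^\top A,\qquad v=\mathbb E[A^\top z\mid y].
$$

The vector $(x,\hat x)$ is centered with covariance $\begin{bmatrix}I_n&\Sigma\\ \Sigma&\Sigma\end{bmatrix}$. Taking second moments in the definitions of $z$ and $v$ therefore gives

$$
r+\mathbb E[\|z\|^2]=b,\qquad 4\,\mathbb E[\|v\|^2]=s^2 .
$$

Expanding the square,

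$$
\mathbb E[\ell(x,\hat x+Cu)\mid y]=r+\mathbb E[\|z\|^2\mid y]+u^\top Gu+2v^\top u .
$$

Maximizing over $u$ and averaging yields $J=b+\mathbb E[p(v)]$. Finally, $A$ has operator norm $\sqrt{\bar\lambda}$, so Jensen's inequality gives

$$
\mathbb E[\|v\|^2]\le\mathbb E[\|A^\top z\|^2]\le\bar\lambda\,\mathbb E[\|z\|^2]\le\bar\lambda b. \qquad\blacksquare
$$

*Proof of Lemma 2.* The upper bound holds term by term. For the lower bound, let $e$ be a unit eigenvector of $G$ for $\bar\lambda$, with its sign chosen so that $v^\top e\ge0$. Start from $u_0=\beta v/\|v\|$, or $u_0=0$ if $v=0$, and move in direction $e$ until the unit sphere is reached:

$$
u=u_0+te,\qquad t\ge0,\qquad \|u\|=1 .
$$

Then $v^\top u\ge v^\top u_0=\beta\|v\|$. The component of $u$ orthogonal to $e$ is that of $u_0$, so its norm is at most $\beta$. Hence $(e^\top u)^2\ge1-\beta^2$. Since $G\succeq\bar\lambda ee^\top$,

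$$
p(v)\ge\bar\lambda(e^\top u)^2+2v^\top u\ge(1-\beta^2)\bar\lambda+2\beta\|v\|. \qquad\blacksquare
$$

*Proof of Lemma 3.* Consider one coordinate $v_i=\alpha+w^\top x$. Jensen's inequality gives $\mathbb E[|v_i|]\ge|\alpha|$. Symmetry of $x$, the triangle inequality and isotropy give

$$
\mathbb E[|v_i|]=\tfrac12\,\mathbb E\big[|w^\top x+\alpha|+|w^\top x-\alpha|\big]\ge\mathbb E[|w^\top x|]=m\|w\| .
$$

Here $m>0$ because $\mathbb E[x_1^2]=1$. Since $\mathbb E[v_i^2]=\alpha^2+\|w\|^2$ and $\kappa^{-2}=1+m^{-2}$, the two estimates yield

$$
\kappa^2\,\mathbb E[v_i^2]\le\mathbb E[|v_i|]^2. \tag{3}
$$

Now sum over $i$. Jensen's inequality for the norm of the random vector $(|v_i|)_i$ gives $\sum_i\mathbb E[|v_i|]^2\le\mathbb E[\|v\|]^2$. $\blacksquare$

### C. Proofs of the theorems

*Proof of Theorems 1 and 2.* By Lemma 1 and the Cauchy–Schwarz inequality, $2\,\mathbb E[\|v\|]\le s$. Averaging Lemma 2 therefore gives, for every policy and every $\beta\in[0,1]$,

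$$
b+(1-\beta^2)\bar\lambda+2\beta\,\mathbb E[\|v\|]\ \le\ J\ \le\ b+\bar\lambda+s .
$$

Taking $\beta=0$ yields the first two inequalities of Theorem 1. For a projective policy, $v$ is affine in $x$ by (2), so $2\,\mathbb E[\|v\|]\ge\kappa s$ by Lemma 3. This yields the first two inequalities of Theorem 2.

Next, Lemma 1 shows that for every $\theta\ge0$,

$$
\theta s\le2\theta\sqrt{\bar\lambda b}\le b+\theta^2\bar\lambda. \tag{4}
$$

At $\theta=1$, this is the last inequality of Theorem 1. At $\theta=1/(1+\kappa^2)$, we have $\bar\gamma=1+\theta$, $\bar\beta\kappa=1-\theta$ and $\bar\beta^2=\theta-\theta^2$. The difference between the two sides of the last inequality of Theorem 2 is then

$$
(1+\theta)\big(b+(1-\theta+\theta^2)\bar\lambda+(1-\theta)s\big)-(b+\bar\lambda+s)
=\theta\,\big(b+\theta^2\bar\lambda-\theta s\big),
$$

which is non-negative by (4).

It remains to treat the solutions of the two programs. Both objectives are continuous and concave on the compact set $\mathcal S$. Every matrix of $\mathcal S$ is a convex combination of orthogonal projections, because its vector of eigenvalues is a convex combination of vertices of $[0,1]^n$. Each program is thus solved by some orthogonal projection.

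Let $P$ be such a solution, and let $J_P$ be the cost of $y=Px$, whose estimate has covariance $P$ by (2). Let any other policy have covariance $\Sigma\in\mathcal S$ and cost $J$. If $P$ solves (BP),

$$
J_P\le2\big(b(P)+\bar\lambda\big)\le2\big(b(\Sigma)+\bar\lambda\big)\le2J .
$$

If $P$ solves (PP),

$$
J_P\le b(P)+\bar\lambda+s(P)\le b(\Sigma)+\bar\lambda+s(\Sigma)\le2\big(b(\Sigma)+\bar\lambda\big)\le2J. \qquad\blacksquare
$$

## Appendix B. Monotonicity of rank

For a symmetric matrix $H$, let $P_H$ be the orthogonal projection onto the span of its eigenvectors with negative eigenvalues. The rank of $P_H$ is the largest dimension of a subspace on which $H$ is negative definite. We use the following standard fact, which also appears in [1] and [3].

**Lemma 4.** *The matrix $P_H$ minimizes $\operatorname{Tr}(HX)$ over $\mathcal S$, and every other minimizer has larger rank.*

*Proof.* In an orthonormal eigenbasis of $H$, we have $\operatorname{Tr}(HX)=\sum_ih_iX_{ii}$ with $0\le X_{ii}\le1$. Hence $P_H$ is a minimizer, and every minimizer has $X_{ii}=1$ whenever $h_i<0$. Since $I_n-X\succeq0$, the corresponding rows and columns of $I_n-X$ vanish. Thus $X=\operatorname{diag}(I,X')$ while $P_H=\operatorname{diag}(I,0)$. $\blacksquare$

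*Proof of Theorem 3.* Up to a constant, the objective of (PP) under the parameter $\epsilon C$ is $F_\epsilon=b+\epsilon s$, where $s$ is computed with $C$.

For $a\in[0,\infty)$, let $N(a)=\operatorname{rk}P_{D+aE}$. Let $N(\infty)$ be the largest dimension of a subspace of $\ker E$ on which $D$ is negative definite. As $E\succeq0$, the function $N$ is non-increasing on $[0,\infty]$.

Let $X$ be a solution of minimal rank. Set $a=\epsilon/(2s(X))$ if $s(X)>0$, and $a=\infty$ otherwise. We show that $X$ is an orthogonal projection of rank $N(a)$.

Suppose that $s(X)>0$, and let $H=D+aE$. The optimality of $X$, the concavity of the square root and Lemma 4 give, in this order,

$$
0\le F_\epsilon(P_H)-F_\epsilon(X)\le\operatorname{Tr}\big(H(P_H-X)\big)\le0 .
$$

So $P_H$ also solves (PP), and $X$ also minimizes $\operatorname{Tr}(H\,\cdot)$. Since $X$ has minimal rank, Lemma 4 forces $X=P_H$.

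Suppose that $s(X)=0$. Then $f=0$ and the range of $X$ lies in $\ker E$. The function $s$ vanishes on all matrices of $\mathcal S$ with range in $\ker E$, so $X$ is a minimizer of $\operatorname{Tr}(D\,\cdot)$ among them, of minimal rank. Lemma 4, applied in $\ker E$ to the restriction of the quadratic form $D$, shows that $X$ is an orthogonal projection of rank $N(\infty)$.

Finally, let $X_1,X_2$ be solutions of minimal rank for $\epsilon_1<\epsilon_2$, with associated values $a_1,a_2$. Adding $F_{\epsilon_1}(X_1)\le F_{\epsilon_1}(X_2)$ and $F_{\epsilon_2}(X_2)\le F_{\epsilon_2}(X_1)$ gives $s(X_2)\le s(X_1)$. Hence $a_1\le a_2$, and

$$
\operatorname{rk}X_1=N(a_1)\ge N(a_2)=\operatorname{rk}X_2. \qquad\blacksquare
$$

## Appendix C. The Gaussian constant

*Proof of Proposition 1.* Appendix A uses the value of $\kappa$ only to establish (3), so it suffices to prove (3) with $\kappa=\sqrt{2/\pi}$. This is clear if $v_i$ is constant. Otherwise, we may rescale so that $v_i=\alpha+g$ with $g\sim\mathcal N(0,1)$.

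The function $\psi(t)=\mathbb E[|t+g|]$ is even, and $\psi'(t)=\mathbb P[|g|\le t]$ for $t>0$. Thus $\psi'(t)/(2t)$ is the average of the Gaussian density over $[-t,t]$, which decreases in $t$. It follows that $\tau\mapsto\psi(\sqrt\tau)$ is concave on $[0,\infty)$. With $g'$ an independent copy of $g$, Jensen's inequality gives

$$
\sqrt{\tfrac2\pi}\,\sqrt{\alpha^2+1}=\mathbb E[|\alpha g'+g|]=\mathbb E\Big[\psi\Big(\sqrt{\alpha^2g'^2}\Big)\Big]\le\psi(|\alpha|)=\mathbb E[|v_i|].
$$

Since $\mathbb E[v_i^2]=\alpha^2+1$, squaring gives (3). $\blacksquare$
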